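# On the analyticity of the value function in optimal investment without stochastic dominance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the value function of optimal investment from terminal wealth is real analytic in a class of incomplete, non-Markovian markets. This holds for every utility whose relative risk aversion is bounded away from zero and infinity. The utility needs no further smoothness, and the market need not have a stochastically dominant deflator. The market price of risk is bounded and Lipschitz in Brownian factors that may be correlated with the stocks, and it depends arbitrarily on any independent information. The regularity is created by a premium on idiosyncratic risk over an arbitrarily short initial period. A counterexample shows that, without such a premium, the value function can be infinitely differentiable and not analytic, even when the inverse marginal utility is completely monotonic.

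## 1. Introduction

An analytic function is determined by its derivatives at one point. For an indirect utility, this means that expansions in wealth converge, and that the risk attitudes of all orders at one wealth level determine those at every other level. We study this property for

$$u(x):=\sup_{X\in\mathcal X(x)}\mathbb E[U(X_T)],\qquad x>0,\tag{1.1}$$

where $U$ is a utility function and $\mathcal X(x)$ is the set of nonnegative wealth processes starting at $x$.

In general incomplete markets, Kramkov and Schachermayer [KS99] obtained one derivative of $u$. Kramkov and Sîrbu [KS06] obtained two, for bounded relative risk aversion and sigma-bounded prices. Mostovyi, Sîrbu and Zariphopoulou [MSZ] proved analyticity under two hypotheses: the inverse marginal utility is completely monotonic ($U\in\mathcal{CMIM}$), and one deflator stochastically dominates all others (the class $\mathcal{SD}(\infty)$). They showed by examples that some derivative may fail to exist if either hypothesis is removed.

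Stochastic dominance makes the dual optimizer the same for all utilities, so that the dual value function is linear in the dual utility. The recent expansions in [MZ] rest on this linearity, as does the smoothing result [BMZ] for deterministic coefficients. Linearity is typically lost when the Sharpe ratio carries unhedgeable risk (see Section 4.5). The problem is then governed by a fully nonlinear stochastic Hamilton–Jacobi–Bellman equation with the control in the diffusion coefficient [Pe, MT]. The recent Schauder estimates of [LTY] cover such equations when the diffusion is not controlled. We know of no analyticity result in the controlled case, which leaves the following question.

*Is the value function analytic in markets whose incompleteness really affects the optimal portfolio?*

We prove the following (Theorem 4.1). *Suppose that the market price of risk is bounded and Lipschitz in the Brownian factors, and that idiosyncratic risk initially earns a premium that hedging demand cannot cancel. Then $u$ is analytic for every utility with relative risk aversion between two positive constants.* Both hypotheses of [MSZ] are thus removed in this class of markets, and $U$ need not even be twice differentiable everywhere. The class includes factor models with regime switches, jumps or rough paths in the factors. It does not contain the setting of [MSZ], which allows general semimartingales and unbounded risk aversion.

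The premium condition cannot be dropped. We construct a Lipschitz market and a utility in $\mathcal{CMIM}$ for which $u$ is infinitely differentiable but not analytic (Proposition 5.1).

The proof gives dimension-free estimates for finite-dimensional approximations. Its key step is a modulus of continuity for the indirect risk aversion. We obtain it by steering the optimal wealth across an interval, on a time scale on which risk aversion barely moves. Several tools are borrowed. The measure $\mathbb Q$ and the process $J$ below come from [KS06], and the equation for the marginal value is used in [NZ]. We also use mirror coupling [LR], and a power-series form of the parameter trick of Angenent [An].

Section 2 sets up the problem, and Section 3 treats the approximating markets. Section 4 contains the main theorem, its proof and examples. Section 5 contains the counterexample.

## 2. The optimal investment problem

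### 2.1. The market model

Let $B$ and $W$ be standard Brownian motions of dimensions $m\ge0$ and $d\ge1$, and let $(\mathcal G_t)$ be an arbitrary filtration. The three are independent and are realized on a product space. The investor's filtration is the usual augmentation of the one they generate, and is trivial at time $0$.

Fix a $d\times m$ matrix $\rho$ with $\rho\rho^\top\le I$, and put $\bar\rho=(I-\rho\rho^\top)^{1/2}$. The interest rate is zero, and the risky assets follow

$$dS_t=\lambda_t\,dt+dM_t,\qquad M=\rho B+\bar\rho W.$$

An invertible volatility matrix would not change the set of wealth processes, so we omit it. The market price of risk $\lambda$ is predictable and depends only on $B$ and $\mathcal G$.

**Assumption (L).** We have $|\lambda|\le\ell$. There is a deterministic kernel $k\ge0$ with $\sup_r\int_r^Tk(t,r)^2dt\le L^2$ such that, for every Cameron–Martin path $h$,

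$$|\lambda_t(B+h)-\lambda_t(B)|\le\int_0^tk(t,r)|\dot h_r|\,dr,\qquad dt\otimes\mathbb P\text{-a.e.}$$

Nothing is assumed about the dependence on $\mathcal G$.

### 2.2. Utility functions

Fix $0<c_1\le c_2$. We write $U\in\mathcal U(c_1,c_2)$ if $U\in C^1((0,\infty))$, $U'>0$, and the function

$$\mu(\xi):=U'(e^\xi)$$

has a Lipschitz logarithm with slope in $[-c_2,-c_1]$. Equivalently, the relative risk aversion lies in $[c_1,c_2]$ almost everywhere.

The dual value function is $v(y)=\inf_Y\mathbb E[V(yY_T)]$, where $V$ is the conjugate of $U$ and $Y$ ranges over the supermartingale deflators with $Y_0=1$. Whenever $u$ is finite, $u$ and $v$ are conjugate [KS99].

### 2.3. The premium condition

Set

$$\alpha=\frac{c_2-c_1}{2c_1},\qquad\beta=\max_{i=1,2}\Big|\frac1{c_i}-1\Big|,\qquad K=L\Big(\alpha+\beta\sqrt{2T}\,(\ell+\alpha L)\,e^{\beta^2L^2T}\Big).$$

The constant $K$ will bound the sensitivity of the logarithmic marginal value to the factors.

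**Assumption (P).** There are a unit vector $e\in\mathbb R^d$, $\delta>0$ and $T_0\in(0,T]$ such that

$$e\cdot\bar\rho\lambda_t\ge\delta+K|\rho^\top\bar\rho e|,\qquad t\le T_0.$$

If the portfolio $e$ is uncorrelated with the factors, that is, $\rho^\top e=0$, then $\bar\rho e=e$ and (P) simply reads $e\cdot\lambda_t\ge\delta$.

A constant or a modulus of continuity is *universal* if it depends only on $c_1,c_2,\ell,L,T,T_0,\delta,d,m$. The letters $C,c$ and the symbol $O(\cdot)$ refer to universal constants unless stated otherwise.

## 3. Elementary markets

### 3.1. The equation for the marginal value

**Definition 3.1.** A problem is *elementary* if the following hold for some grid $t_i=iT/N$.

1. The $\sigma$-field $\mathcal G_t=\mathcal G_{t_i}$ is finite for $t\in[t_i,t_{i+1})$.
2. On $(t_i,t_{i+1}]$, $\lambda$ is a function $\Lambda_i$ of the increments $z_j=B_{t_j}-B_{t_{j-1}}$, $j\le i$, and of the atom $\gamma$ of $\mathcal G_{t_i}$. It has bounded derivatives of all orders, $|\Lambda_i|\le\ell$, and $\|\nabla_{z_j}\Lambda_i\|\le k_{ij}$, where $\frac TN\sum_ik_{ij}^2\le L^2$ for each $j$.
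3. $U\in\mathcal U(c_1,c_2)$, and $\log\mu$ has bounded derivatives of all positive orders.
4. (P) holds, the last row of $\rho$ vanishes, and the last component of $\lambda$ is a positive constant.

The last asset only serves to make the equation below parabolic on all of $[0,T]$. Its Sharpe ratio enters no estimate.

A *field* is a family of functions $w(t,\xi,z_1,\dots,z_i,z,\gamma)$, $t\in[t_i,t_{i+1})$. Here $\xi$ is log-wealth and $z$ stands for $B_t-B_{t_i}$. We call $(z_1,\dots,z_i,z,\gamma)$ the *state* and suppress it. We write $\partial=\partial_\xi$, let $\nabla$ and $\Delta$ act on $z$, and put

$$\mathbf w=(w,w_\xi,\nabla w).$$

A field is *regular* if it is smooth, it and each of its derivatives are bounded by a (not necessarily universal) multiple of $\mu(\xi)$, and

$$w(t_{i+1}-,\xi,z_1,\dots,z_i,z)=\mathbb E\big[w(t_{i+1},\xi,z_1,\dots,z_i,z,0)\mid\mathcal G_{t_i}\big].\tag{3.1}$$

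The symbol $D$ denotes any derivative in a unit direction with respect to one increment $z_j$. It acts for $t\ge t_{j-1}$, and on $[t_{j-1},t_j)$ it is the corresponding derivative in $z$. It commutes with $\partial$, with $\nabla$ and with (3.1). Each component of $\nabla w$ is of the form $Dw$. Moreover, $|D\lambda_t|\le\bar k(t)$ for a deterministic $\bar k$ with $\int\bar k^2dt\le L^2$.

Differentiating the Bellman equation in wealth suggests that the marginal value $p$ is a regular solution of

$$\partial_tp+\tfrac12\Delta p+(1+\partial)F(\lambda,\mathbf p)=0,\qquad p(T)=\mu,\qquad F(\lambda,\mathbf p):=-\frac{|\lambda p+\rho\nabla p|^2}{2p_\xi}.\tag{3.2}$$

Define

$$a=-\frac{p_\xi}p,\qquad g=\frac{\nabla p}p,\qquad\pi=\frac{\lambda+\rho g}a,\qquad b=F_{\mathbf p}=\big(\pi\cdot\lambda,\ \tfrac12|\pi|^2,\ \rho^\top\pi\big),$$

and

$$\mathcal Lw=\partial_tw+\tfrac12\Delta w+(1+\partial)(b\cdot\mathbf w).$$

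Since $F$ is homogeneous of degree one in $\mathbf p$ and $F_\lambda=p\pi$,

$$\mathcal Lp=0,\qquad\mathcal Lp_\xi=0,\qquad\mathcal LDp+(1+\partial)(p\pi)\cdot D\lambda=0.\tag{3.3}$$

### 3.2. Martingale identities

Suppose that (3.2) has a regular solution on $[t,T]$, with $p/\mu$ and $a$ bounded away from zero. Fix $\xi$ and a state at time $t$, and put $x=e^\xi$. Let $X_s=e^{\xi_s}$ solve $dX=X\pi(s,\xi_s)\cdot dS$ with $X_t=x$, and let $Y_s=p(s,\xi_s)$. We write $a_s=a(s,\xi_s)$, and likewise for other fields.

All coefficients are bounded, so the local martingales constructed below are martingales. By (3.1), the jumps of a regular field at the grid times have conditional mean zero.

Itô's formula and the identity $\pi p_\xi+\rho\nabla p=-\lambda p$ show that $Y$ is a martingale with $d\langle Y,M\rangle=-\lambda Y\,ds$. Thus $Y$ is a deflator. Define

$$\frac{d\mathbb Q}{d\mathbb P}=\frac{X_TY_T}{xY_t},\qquad dM^{\mathbb Q}=dS-\pi\,ds,\qquad J=\mathcal E\Big(\int_t^\cdot\pi_\xi\cdot dM^{\mathbb Q}\Big).$$

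Then $M^{\mathbb Q}$ is a $\mathbb Q$-Brownian motion, and $XJ$ is the wealth process with proportions $\pi+\pi_\xi$.

**Lemma 3.2.** Under $\mathbb Q$, the processes $J$, $Ja$ and $J^2a$ are martingales, and $a$ is a submartingale. Moreover, $d\langle a,M\rangle=-a\pi_\xi\,ds$. For $h=Dp/p$ and $s\in[t,T]$,

$$h_t=\mathbb E^{\mathbb Q}\Big[J_sh_s+\int_t^sJ\big((1-a)\pi+\pi_\xi\big)\cdot D\lambda\,dr\Big].\tag{3.4}$$

*Proof.* For regular $w$, Itô's formula shows that $XJw(s,\xi_s)$ has $\mathbb P$-drift $XJ\mathcal Lw$. Hence $Jw/p$ has $\mathbb Q$-drift $J\mathcal Lw/p$. With (3.3), this gives (3.4) and the martingale property of $Ja$.

Differentiating $a\pi=\lambda+\rho g$ and using $g_\xi=-\nabla a$, we get $a_\xi\pi+\rho\nabla a=-a\pi_\xi$. This is the stated covariation. It follows that $Ja$ is orthogonal to $M^{\mathbb Q}$. Therefore $J^2a=J\cdot Ja$ is a martingale, and $a=(Ja)/J$ has drift $a|\pi_\xi|^2$. ∎

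### 3.3. Existence and first bounds

**Proposition 3.3.** In an elementary problem, (3.2) has a regular solution, and

$$c_1\le a\le c_2,\qquad|Dp|\le Kp,\qquad c\mu\le p\le C\mu,\qquad|\pi|\le C.\tag{3.5}$$

For $t\le T_0$,

$$e\cdot\bar\rho\pi\ge\delta/c_2.\tag{3.6}$$

The feedback $\pi$ is optimal, and $u'(e^\xi)=p(0,\xi)$.

*Proof.* With $q=|\lambda+\rho g|^2$, the function $f=\log p$ must solve

$$\partial_tf+\partial\Big(\frac q{2a}\Big)+\tfrac12\Delta f+\frac q{2a}-\frac q2+\frac{|g|^2}2=0,\qquad a=-f_\xi,\quad g=\nabla f.$$

This is a quasilinear equation in divergence form. Its principal symbol at frequency $(\eta,\zeta)$ is $\frac12\big(|\zeta+\eta\rho^\top\pi|^2+\eta^2|\bar\rho\pi|^2\big)$. Because of the last asset, it is positive definite whenever $a>0$.

We use the classical theory of such equations [LSU, Chapters III–V]. Backward from each grid time there is a local solution for which $f-\log\mu$ is bounded together with all its derivatives, including those in the parameters $z_j$. It can be continued as long as $(a,g)$ stays in a compact subset of $(0,\infty)\times\mathbb R^m$: the gradient is then Hölder continuous by the De Giorgi–Nash estimate, and Schauder estimates control all higher derivatives. The averaging (3.1) preserves this class. It therefore suffices to prove (3.5) on an interval $[t,T]$ on which the solution exists.

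Under the measure $J_T\,d\mathbb Q$, $a$ is a martingale with terminal value in $[c_1,c_2]$. So $c_1\le a\le c_2$. Since $a^2|\pi_\xi|^2ds\le d\langle a^c\rangle$, we also get

$$\mathbb E^{\mathbb Q}\Big[J_T\int_t^T|\pi_\xi|^2ds\Big]\le\alpha^2.$$

Let $H(t)$ be the supremum of $|Dp/p|$ at time $t$, over all $D$, $\xi$ and states. Then $|g|\le H$ and $|(1-a)\pi|\le\beta(\ell+H)$. As $h_T=0$, (3.4) and the Cauchy–Schwarz inequality give

$$H(t)\le\alpha L+\beta L\Big(\int_t^T(\ell+H(s))^2ds\Big)^{1/2}.$$

By Gronwall's lemma, $(\ell+H)^2\le2(\ell+\alpha L)^2e^{2\beta^2L^2T}$. Substituting this back yields $H\le K$. Hence $\pi$ is bounded, and (P) gives (3.6). The bounds on $p$ follow from $p(t,\xi)=\mathbb E[\mu(\xi_T)]$.

Finally, $Y$ is a deflator, $XY$ is a martingale, and $Y_T=U'(X_T)$. By concavity, $\mathbb E[U(\widetilde X_T)]\le\mathbb E[U(X_T)]+Y_0(\tilde x-x)$ for every $\widetilde X\in\mathcal X(\tilde x)$. So $X$ is optimal and $p(0,\log x)$ is a supergradient of $u$ at $x$. It is continuous in $x$, hence equals $u'(x)$. ∎

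## 4. Main results

### 4.1. Main theorem

**Theorem 4.1.** Let $U\in\mathcal U(c_1,c_2)$, and let the market satisfy (L) and (P). Then the following assertions hold.

1. The value function $u$ is finite and real analytic on $(0,\infty)$, and $u\in\mathcal U(c_1,c_2)$.
2. There are universal constants $\theta>0$ and $C$ such that $u'$ extends holomorphically to the sector $\{|\arg x|<\theta\}$, where $|u'(x)|\le C\,U'(|x|)$.
3. The dual value function $v$ is real analytic on $(0,\infty)$.

In particular, the Taylor series of $u$ at $x$ converges on an interval of length proportional to $x$. The proportion depends neither on the smoothness of $U$ nor on the filtration $\mathcal G$.

The theorem will follow by approximation from the next estimate.

**Proposition 4.2.** In every elementary problem,

$$|\partial^np(0,\xi)|\le C^{n+1}n!\,\mu(\xi),\qquad n\ge0,\ \xi\in\mathbb R,$$

with a universal $C$.

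In Sections 4.2 and 4.3 the problem is elementary.

### 4.2. Continuity of risk aversion and of hedging demand

**Lemma 4.3.** For $t\le T_0/4$, the functions $a$ and $Dp/p$ have a universal modulus of continuity in $\xi$.

*Proof.* We measure time from the starting time $t$. Let $r\in(0,1]$, and let $\varepsilon\le1$ be such that $t+2\varepsilon\le T_0$. Put

$$\bar a(s,\xi)=\frac1r\Big(1-\frac{p(s,\xi+r)}{p(s,\xi)}\Big).$$

Let $\xi'_s$ and $Y'_s=p(s,\xi'_s)$ be the optimal processes started from $\xi+r$. By (3.5), $\xi_s$ and $\xi_s'$ have universally bounded drift and volatility under both $\mathbb P$ and $\mathbb Q$. Also $\mathbb E^{\mathbb Q}[J^2_s]\le c_2/c_1$, since $J^2a$ is a martingale.

*Step 1: steering.* We claim that, whenever $t+\varepsilon\le T_0$,

$$|a-\bar a|(0,\xi)\le C\Big(r+\frac{\sqrt\varepsilon}r\Big)+Ce^{Cr^2/\varepsilon}\big(\mathbb E^{\mathbb Q}[a_\varepsilon^2]-a_0^2\big)^{1/2}.\tag{4.1}$$

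On $[0,\varepsilon]$, set

$$\kappa_s=\frac r\varepsilon\,\frac e{e\cdot\bar\rho\pi_s},\qquad Z=\mathcal E\Big(\int\kappa\cdot dW\Big),\qquad d\widetilde{\mathbb P}=Z_\varepsilon\,d\mathbb P.$$

By (3.6), $|\kappa|\le Cr/\varepsilon$. Under $\widetilde{\mathbb P}$, the process $\xi_s$ acquires the additional drift $r/\varepsilon$, while the law of $(B,\mathcal G)$ is unchanged. Thus

$$\widetilde{\mathbb E}[Y_s]=Y_0-\frac r\varepsilon\int_0^s\widetilde{\mathbb E}[Y_\tau a_\tau]\,d\tau.\tag{4.2}$$

In particular, $\widetilde{\mathbb E}[Y_s]=Y_0(1+O(r))$.

Now $\xi_\varepsilon-\xi-r$ is of order $\sqrt\varepsilon$ under $\widetilde{\mathbb P}$, and $\xi_\varepsilon'-\xi-r$ is of order $\sqrt\varepsilon$ under $\mathbb P$. Both have Gaussian tails, and $|p_\xi|\le C\mu$. The variable $p(\varepsilon,\xi+r)$ depends only on $(B,\mathcal G)$. Hence, up to errors $O(\sqrt\varepsilon)Y_0$,

$$\widetilde{\mathbb E}[Y_\varepsilon]\approx\widetilde{\mathbb E}[p(\varepsilon,\xi+r)]=\mathbb E[p(\varepsilon,\xi+r)]\approx\mathbb E[Y'_\varepsilon]=p(0,\xi+r).$$

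Inserting this in (4.2), we obtain

$$\bar a(0,\xi)=a_0+O\Big(r+\frac{\sqrt\varepsilon}r\Big)+\frac1\varepsilon\int_0^\varepsilon\mathbb E^{\mathbb Q}\Big[Z_s\frac x{X_s}(a_s-a_0)\Big]ds.$$

The $L^2(\mathbb Q)$ norm of $Z_sx/X_s$ is at most $Ce^{Cr^2/\varepsilon}$. Since $a$ is a positive $\mathbb Q$-submartingale, $\mathbb E^{\mathbb Q}[(a_s-a_0)^2]\le\mathbb E^{\mathbb Q}[a_\varepsilon^2]-a_0^2$. This proves (4.1).

*Step 2: difference quotients are almost martingales.* Let $I$ be either $1$ or $J$. Then $XI$ is a wealth process and $Y'$ is a deflator, so

$$\mathbb E^{\mathbb Q}[I_\varepsilon Y'_\varepsilon/Y_\varepsilon]=Y_0'/Y_0.$$

The difference $(p(\varepsilon,\xi_\varepsilon+r)-Y'_\varepsilon)/Y_\varepsilon$ is $O(\sqrt\varepsilon)$ in $L^2(\mathbb Q)$. Therefore

$$\mathbb E^{\mathbb Q}[I_\varepsilon\,\bar a(\varepsilon,\xi_\varepsilon)]=\bar a(0,\xi)+O(\sqrt\varepsilon/r).\tag{4.3}$$

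*Step 3: choosing a quiet scale.* Let $t\le T_0/2$. We have $a_0=\mathbb E^{\mathbb Q}[J_\varepsilon a_\varepsilon]$. Apply (4.1) at the point $(\varepsilon,\xi_\varepsilon)$, and then (4.3) with $I=J$. With $r=n\sqrt\varepsilon$, this gives

$$|a-\bar a|(0,\xi)\le C\Big(n\sqrt\varepsilon+\frac1n\Big)+Ce^{Cn^2}\big(\mathbb E^{\mathbb Q}[a_{2\varepsilon}^2-a_\varepsilon^2]\big)^{1/2}.$$

For $\varepsilon=2^{-j}$, the last expectations are nonnegative, and their sum over $j$ is at most $c_2^2$. Given two starting points $\xi,\tilde\xi$ and a range $j_0\le j<j_0+j_1$, some $j$ in this range therefore makes both expectations at most $2c_2^2/j_1$. Also $\bar a$ is $(C/r)$-Lipschitz in $\xi$. Hence

$$|a(0,\xi)-a(0,\tilde\xi)|\le C\Big(\frac1n+n2^{-j_0/2}+\frac{e^{Cn^2}}{\sqrt{j_1}}+2^{(j_0+j_1)/2}|\xi-\tilde\xi|\Big).$$

Choosing $n$, then $j_0$, then $j_1$ large yields a universal modulus for $a$ on $[0,T_0/2]$.

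*Step 4: the derivative $h=Dp/p$.* Let $t\le T_0/4$. Below, $o(1)$ is a universal quantity tending to zero with $\varepsilon$.

Take $r=\varepsilon^{1/4}$. By Step 3, $|a-\bar a|=o(1)$ uniformly at times $0$ and $\varepsilon$. So (4.3) with $I=1$ gives $\mathbb E^{\mathbb Q}[a_\varepsilon]-a_0=o(1)$. By Lemma 3.2,

$$c_1\mathbb E^{\mathbb Q}\int_0^\varepsilon J^2|\pi_\xi|^2ds=c_1\mathbb E^{\mathbb Q}[(J_\varepsilon-1)^2]\le\mathbb E^{\mathbb Q}[a_\varepsilon(J_\varepsilon-1)^2]=\mathbb E^{\mathbb Q}[a_\varepsilon]-a_0=o(1).$$

Since $|h|\le K$ and $\int\bar k^2\le L^2$, (3.4) now implies

$$h(0,\xi)=\mathbb E^{\mathbb Q}[h_\varepsilon]+o(1)=\frac{\mathbb E[e^{\xi_\varepsilon}Dp(\varepsilon,\xi_\varepsilon)]}{e^\xi p(0,\xi)}+o(1).\tag{4.4}$$

Start a second optimal path from $\tilde\xi$, where $|\xi-\tilde\xi|\le1$. Use the same $B$ and $\mathcal G$, but reverse the sign of the $e$-component of $dW$ until the two paths meet. Afterwards they coincide. Before they meet, their difference has bounded drift and, by (3.6), volatility at least $2\delta/c_2$. By a time change to Brownian motion, they fail to meet by time $\varepsilon$ with probability at most $C(|\xi-\tilde\xi|+\varepsilon)/\sqrt\varepsilon$.

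The normalized integrands in (4.4) are bounded in $L^2(\mathbb P)$. Thus

$$|h(0,\xi)-h(0,\tilde\xi)|\le C\Big(\frac{|\xi-\tilde\xi|+\varepsilon}{\sqrt\varepsilon}\Big)^{1/2}+C|\xi-\tilde\xi|+o(1).$$

Taking $\varepsilon=|\xi-\tilde\xi|$, for nearby points, completes the proof. ∎

### 4.3. Energy estimates

For $\eta\in\mathbb R$, let

$$|w|_{n,\eta}=\mu(\eta)^{-1}\|w\|_{H^n(\eta-1,\eta+1)},$$

the Sobolev norm being taken in $\xi$. On a time interval $[s_0,s_1]$, set

$$\|w\|_{\infty,n}=\sup|w(t)|_{n,\eta},\qquad\|w\|_{q,n}=\sup\Big(\mathbb E_t\int_t^{s_1}|w(s)|_{n,\eta}^q\,ds\Big)^{1/q},\quad q=1,2.$$

The suprema are over $t$, $\eta$ and the state at time $t$. For $b$ and $Db$ we omit the factor $\mu(\eta)^{-1}$. For a field involving $D$, we use only the times at which $D$ acts. These norms are finite for regular fields, which justifies the absorption arguments below.

On $(\eta-1,\eta+1)$, the pair $(\lambda,\mathbf p/\mu(\eta))$ takes values in a universal compact set on which $F$ is analytic. The derivatives of $F$ of order $l$ are bounded there by $C^{l+1}l!$. By homogeneity and the usual composition estimate in Sobolev spaces,

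$$\|b\|_{H^n(\eta-1,\eta+1)}+|p\pi|_{n,\eta}\le C_n(1+|\mathbf p|_{n,\eta}).\tag{4.5}$$

**Lemma 4.4.** Let $w$ be regular on $[s_0,s_1]\subset[0,T_0]$, with $w(s_1)=0$ and

$$\mathcal Lw+(1+\partial)\Phi+\Psi=0.$$

Then, for $n=0$,

$$\|w\|_{\infty,n}+\|\mathbf w\|_{2,n}\le C\big(\|\Phi\|_{2,n}+\|\Psi\|_{1,n}\big).\tag{4.6}$$

*Proof.* Let $\varphi(\xi)=\mu(\eta)^{-2}e^{-2(c_2+1)|\xi-\eta|}$. Apply Itô's formula to $w(t,\xi)^2$ for fixed $\xi$, and integrate against $\varphi$. By (3.1) and Jensen's inequality, the jumps have the favorable sign. After one integration by parts, the terms quadratic in the derivatives of $w$ are

$$|\nabla w+\rho^\top\pi w_\xi|^2+|\bar\rho\pi|^2w_\xi^2\ge c\,(|\nabla w|^2+w_\xi^2),$$

by (3.5) and (3.6). Every other term contains a factor $w$ or $\Phi$, and $|\varphi'|\le C\varphi$. Hence

$$\int w(t)^2\varphi\,d\xi+c\,\mathbb E_t\int_t^{s_1}\!\!\int|\mathbf w|^2\varphi\,d\xi\,ds\le C\,\mathbb E_t\int_t^{s_1}\!\!\int\big(w^2+\Phi^2+|w\Psi|\big)\varphi\,d\xi\,ds.$$

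Split the $\xi$-axis into unit intervals and use $\mu(\eta+j)\le e^{c_2|j|}\mu(\eta)$. The last two terms then contribute at most $C(\|\Phi\|_{2,0}^2+\|w\|_{\infty,0}\|\Psi\|_{1,0})$. Take the supremum over $\eta$ and the states, and apply Gronwall's lemma and Young's inequality. ∎

**Lemma 4.5.** For every $n$, $\|p\|_{\infty,n}+\|\mathbf p\|_{2,n}\le C_n$ on $[0,T_0/8]$.

*Proof.* We prove the bound on $[0,\tau_n]$, where $\tau_n=(1+2^{-n})T_0/8$, by induction. The case $n=0$ is (3.5).

For $n\ge1$, we have $\mathcal L\partial^np+(1+\partial)R_n=0$, where $R_n=\partial^nF(\lambda,\mathbf p)-b\cdot\partial^n\mathbf p$. This is a sum of terms

$$F^{(l)}(\lambda,\mathbf p)[\partial^{j_1}\mathbf p,\dots,\partial^{j_l}\mathbf p],\qquad l\ge2,\quad j_i\ge1,\quad\textstyle\sum j_i=n,$$

where $F^{(l)}$ is the $l$-th derivative in $\mathbf p$.

Fix $\varepsilon\in(0,1)$. By Lemma 4.3, we can divide $(\eta-1,\eta+1)$ into equal intervals $I$, of length depending only on $\varepsilon$ and universal constants, on which $\mathbf q=\mathbf p/\mu(\eta)$ oscillates by at most $\varepsilon$. The Gagliardo–Nirenberg inequality [Ni], applied to $\mathbf q$ minus a constant, gives

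$$\|\partial^j\mathbf q\|_{L^{2n/j}(I)}\le C_n\varepsilon^{1-j/n}\big(\|\partial^n\mathbf q\|_{L^2(I)}+C_{n,\varepsilon}\big)^{j/n},\qquad1\le j<n.$$

By scaling, $C_n$ does not depend on the length of $I$. Since $l\ge2$, Hölder's inequality yields

$$|R_n|_{0,\eta}\le C_n\varepsilon|\partial^n\mathbf p|_{0,\eta}+C_{n,\varepsilon}.$$

Let $\chi(t)$ be a smooth cutoff equal to $1$ on $[0,\tau_n]$ and to $0$ at $\tau_{n-1}$. Apply Lemma 4.4 to $w=\chi\partial^np$, with $\Phi=\chi R_n$ and $\Psi=-\chi'\partial^np$. The term $\Psi$ is controlled by the inductive bound on $\|\mathbf p\|_{2,n-1}$. For small $\varepsilon$, the term $C_n\varepsilon\|\chi\partial^n\mathbf p\|_{2,0}$ is absorbed by the left side. ∎

**Lemma 4.6.** There is a universal $\tau>0$ such that (4.6) holds for $n\le2$ whenever $[s_0,s_1]\subset[0,2\tau]$. On $[0,\tau]$, for every $D$,

$$\|\mathbf p\|_{\infty,2}+\|Dp\|_{\infty,2}+\|D\mathbf p\|_{2,2}+\|Db\|_{2,2}\le C.\tag{4.7}$$

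*Proof.* Take $2\tau\le T_0/8$. Apply Lemma 4.4 to $\partial^jw$, $j\le n$, and include the commutator $(1+\partial)([\partial^j,b]\cdot\mathbf w)$ in $\Psi$. Its norm $|\cdot|_{0,\eta}$ is at most $C\|b\|_{W^{3,\infty}}|\mathbf w|_{n,\eta}$. On $(\eta-1,\eta+1)$, interpolation and the boundedness of $b$ give

$$\|b\|_{W^{3,\infty}}\le\varepsilon\|b\|_{H^4}+C_\varepsilon.$$

By (4.5) and Lemma 4.5, the commutator therefore has $\|\cdot\|_{1,0}$ norm at most $(C\varepsilon+C_\varepsilon\sqrt\tau)\|\mathbf w\|_{2,n}$. It is absorbed if first $\varepsilon$ and then $\tau$ are small. This proves (4.6).

Next apply (4.6) to $w=\chi Dp$, with

$$\Phi=0,\qquad\Psi=\chi(1+\partial)(p\pi)\cdot D\lambda-\chi'Dp.$$

Do this successively for $n=0,1,2$, with cutoffs on shrinking intervals between $[0,2\tau]$ and $[0,\tau]$. The first term of $\Psi$ has norm at most $CL\|p\pi\|_{2,n+1}\le C$. The second is controlled by (3.5) when $n=0$, and by the preceding step when $n\ge1$. This bounds $\|Dp\|_{\infty,2}$ and $\|D\mathbf p\|_{2,2}$.

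The components of $\nabla p$ are of the form $Dp$, so Lemma 4.5 now gives $\|\mathbf p\|_{\infty,2}\le C$. Finally, $Db=F_{\mathbf p\mathbf p}D\mathbf p+F_{\mathbf p\lambda}D\lambda$, and $H^2$ of an interval is an algebra. ∎

### 4.4. Proofs of the main results

*Proof of Proposition 4.2.* On $[0,\tau]$, define

$$w_n=\frac{(\tau-t)^n}{n!}\,\partial^np,\qquad N_n=\|w_n\|_{\infty,2}+\|\mathbf w_n\|_{2,2}+\sup_D\big(\|Dw_n\|_{\infty,1}+\|D\mathbf w_n\|_{2,1}\big).$$

By (4.7), $N_0\le C$. Since the components of $\nabla w_n$ are of the form $Dw_n$, we have $\|\mathbf w_n\|_{\infty,1}\le CN_n$.

For $n\ge1$ we have $w_n(\tau)=0$. Faà di Bruno's formula, applied to (3.2), gives

$$\mathcal Lw_n+(1+\partial)\Phi_n+\partial w_{n-1}=0,\tag{4.8}$$

where

$$\Phi_n=\sum_{l\ge2}\ \sum_{\substack{n_1+\dots+n_l=n\\ n_i\ge1}}\frac{F^{(l)}(\lambda,\mathbf p)}{l!}[\mathbf w_{n_1},\dots,\mathbf w_{n_l}].$$

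By homogeneity, we may divide $\mathbf p$ and every $\mathbf w_{n_i}$ by $\mu(\eta)$ when estimating $|\Phi_n|_{2,\eta}$. After this normalization, the Cauchy bounds on $F$ and (4.7) show that, on $(\eta-1,\eta+1)$,

$$\|F^{(l)}/l!\|_{H^2}\le C^l,\qquad\|D(F^{(l)})/l!\|_{H^1}\le C^l\big(|D\mathbf p|_{1,\eta}+\bar k(t)\big).$$

On an interval, $H^1$ is an algebra and

$$\|f_1f_2\|_{H^2}\le C(\|f_1\|_{H^2}\|f_2\|_{H^1}+\|f_1\|_{H^1}\|f_2\|_{H^2}).$$

So in each term of $\Phi_n$ and of $D\Phi_n$, one factor can be estimated in a square-integrable norm in time, and all the others uniformly in time. This yields

$$\|\Phi_n\|_{2,2}+\sup_D\|D\Phi_n\|_{2,1}\le\Sigma_n:=\sum_{l\ge2}C^l\sum_{\substack{n_1+\dots+n_l=n\\ n_i\ge1}}N_{n_1}\cdots N_{n_l}.$$

Applying (4.6) at order two to (4.8), we get

$$\|w_n\|_{\infty,2}+\|\mathbf w_n\|_{2,2}\le C(N_{n-1}+\Sigma_n).\tag{4.9}$$

Now apply $D$ to (4.8):

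$$\mathcal LDw_n+(1+\partial)D\Phi_n+\big[(1+\partial)(Db\cdot\mathbf w_n)+\partial Dw_{n-1}\big]=0.$$

By the Cauchy–Schwarz inequality, the bracket has $\|\cdot\|_{1,1}$ norm at most

$$C\|Db\|_{2,2}\|\mathbf w_n\|_{2,2}+CN_{n-1}.$$

This is controlled by (4.7) and (4.9). Thus (4.6) at order one, together with (4.9), gives

$$N_n\le CN_{n-1}+\Sigma_n,\qquad n\ge1,$$

after enlarging $C$, which we also take to be at least $N_0$.

By induction, $N_n$ is at most the $n$-th coefficient of the power series $A(s)$ determined by

$$A=Cs(C+A)+\frac{C^2A^2}{1-CA},\qquad A(0)=0.$$

By the implicit function theorem, $A$ is analytic near $0$. Hence $N_n\le C_1^{n+1}$ with a universal $C_1$. The Sobolev embedding at $t=0$ gives $\tau^n|\partial^np(0,\xi)|/n!\le CN_n\,\mu(\xi)$, as required. ∎

*Proof of Theorem 4.1.*

*Step 1: bounded proportions suffice in (1.1).* Given $X\in\mathcal X(x)$, the process $\varepsilon x+(1-\varepsilon)X$ stays above $\varepsilon x$. By concavity, its expected utility is at least $\varepsilon U(x)+(1-\varepsilon)\mathbb E[U(X_T)]$. Set its proportions to zero where they exceed $n$ in norm, and stop investing when the new wealth reaches $\varepsilon x/2$. As $n\to\infty$, the terminal wealths converge in probability, and Fatou's lemma applies. Then let $\varepsilon\to0$.

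For each rational $x>0$, fix a maximizing sequence of bounded proportions.

*Step 2: elementary approximations.* Up to null sets, $\lambda$ and these countably many strategies involve only countably many events of $\mathcal G$, each known at some dyadic fraction of $T$. For $N=2^n$, let $\mathcal G^N_{t_i}$ be generated by those among the first $N$ events that are known at $t_i$. Together with $B$ and $W$, this defines a subfiltration $\mathbb F^N$.

On $(t_i,t_{i+1}]$, average $\lambda$ over time and take the conditional expectation given $z_1,\dots,z_i$ and $\mathcal G^N_{t_i}$. By martingale convergence, the result tends to $\lambda$ in $L^2(dt\otimes\mathbb P)$. Mollify it in $z_1,\dots,z_i$, with $L^2$ error at most $1/N$, and call the outcome $\lambda^N$.

These operations are averages. They preserve $|\lambda|\le\ell$, and they preserve (P) on $[0,T_0/2]$ for large $N$. Apply (L) to piecewise linear $h$, and use the independence of the increments from the Brownian bridges between the grid times. This shows that item 2 of Definition 3.1 holds, with $k_{ij}$ the mean of $k$ over $(t_i,t_{i+1})\times(t_{j-1},t_j)$. The bound $\frac TN\sum_ik_{ij}^2\le L^2$ follows from Jensen's inequality.

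Add one asset, driven by a new independent Brownian motion, with Sharpe ratio $1/N$. Define $U_N$ by mollifying $\log\mu$ at scale $1/N$ and setting $U_N(1)=U(1)$. Then $U_N\in\mathcal U(c_1,c_2)$, and $U_N'/U'\to1$ uniformly. For large $N$, the resulting problems are elementary with common constants: replace $\delta$ and $T_0$ by $\delta/2$ and $T_0/2$, and enlarge $\ell$ slightly. Denote their value functions by $u_N$.

*Step 3: convergence.* For uniformly bounded proportions, terminal log-wealth has uniformly bounded exponential moments. Also $|U(x)|+|U_N(x)|\le C'(x^{C'}+x^{-C'})$ for a constant $C'$ independent of $N$. So if two sequences of such terminal log-wealths differ by a quantity tending to zero in $L^2$, their expected utilities under $U_N$ and $U$ differ by a quantity tending to zero.

Each strategy fixed in Step 1 is the $L^2$ limit of its conditional expectations on the predictable $\sigma$-fields of $\mathbb F^N$. Hence $\liminf u_N(x)\ge u(x)$ for rational $x$.

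Conversely, the optimal proportions for $u_N$ are uniformly bounded by (3.5). Their last component is at most $1/(c_1N)$. Conditionally on the added Brownian motion, their first $d$ components form an admissible strategy in the original market. Hence $u_N(x)$ is bounded in $N$, and $\limsup u_N(x)\le u(x)$. Thus $u$ is finite, and by concavity $u_N\to u$ on $(0,\infty)$.

*Step 4: conclusion.* By Proposition 4.2, the functions $\xi\mapsto u_N'(e^\xi)$ extend holomorphically to a universal strip $|\operatorname{Im}\xi|<\theta$. They are bounded there by $C\mu(\operatorname{Re}\xi)$. Vitali's theorem gives assertion 2, with convergence of all derivatives. The bounds on $p$ and $a$ in (3.5) therefore pass to the limit, which gives assertion 1. Finally, $-v'$ is the inverse of $u'$, and $u''<0$. This gives assertion 3. ∎

### 4.5. Examples

**Coefficients independent of the price shocks.** Let $m=0$. Then (L) only asks that $\lambda$ be bounded. The process $\lambda$ may switch regimes, jump, or have arbitrary memory. After a predictable rotation of $W$, condition (P) reduces to $|\lambda_t|\ge\delta$ on $[0,T_0]$.

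Such a market is not in $\mathcal{SD}(\infty)$ unless $\Lambda=\int_0^T|\lambda_t|^2dt$ is constant. Indeed, a dominant deflator minimizes both $\mathbb E[-\log Y_T]$ and $\mathbb E[1/Y_T]$; see [MSZ, Sections 3–4]. The first minimum is attained only at the terminal value of $Z=\mathcal E(-\int\lambda\cdot dW)$. But if $\Lambda$ is not constant, the deflator $Y_t=Z_t\,\mathbb E[e^{\Lambda/2}\mid\mathcal G_t]/\mathbb E[e^{\Lambda/2}]$ satisfies

$$\mathbb E[1/Y_T]=\big(\mathbb E[e^{\Lambda/2}]\big)^2<\mathbb E[e^\Lambda]=\mathbb E[1/Z_T].$$

**Correlated factors.** Let $\lambda_t$ be a bounded function of $(t,Z_t)$ and of the information in $\mathcal G$, uniformly Lipschitz in the factor $Z_t$. Then (L) holds in both of the following cases:

- $dZ_t=f(t,Z_t)\,dt+\sigma\,dB_t+d\Gamma_t$, with $f$ Lipschitz, $\sigma$ constant, and $\Gamma$ càdlàg and $\mathcal G$-adapted;
- $Z_t=\int_0^t(t-r)^{H-1/2}dB_r$, with any $H\in(0,1)$.

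If there are more stocks than Brownian factors, some portfolios $e$ satisfy $\rho^\top e=0$. If one of them initially has a Sharpe ratio bounded below by a positive constant, Theorem 4.1 applies for every horizon and every correlation matrix $\rho$.

**One stock with leverage.** For $d=1$ and $|\rho|<1$, condition (P) holds if $\lambda_t\ge\delta'+|\rho|K$ on $[0,T_0]$ for some $\delta'>0$. For the factors above, $K\to0$ as $T\to0$. So a Sharpe ratio bounded below by a positive constant suffices when either the leverage or the horizon is small. We do not know a sharp condition for one stock with strong leverage and a long horizon.

## 5. Counterexample: a smooth value function that is not analytic

Without (P), analyticity can fail even for a utility in $\mathcal{CMIM}$ with bounded risk aversion. In contrast with the examples of [MSZ], derivatives of all orders exist.

**Proposition 5.1.** Let $(U')^{-1}(y)=y^{-1}+y^{-2}$, so that $U\in\mathcal{CMIM}\cap\mathcal U(\frac12,1)$. There is a market satisfying (L) for which $u\in C^\infty((0,\infty))$, but $u$ is not analytic at $x=1$.

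*Proof.* Take $d=m=1$, $\rho=1$ and $T=3$. Let $\lambda=0$ on $[0,2]$. On $(2,3]$, let

$$\lambda=\Big(\log\frac{s^2-1}4\Big)^{1/2},$$

where $s\in[3,5]$ is known at time $2$. In this last Black–Scholes period the budget equation is $x=y^{-1}+e^{\lambda^2}y^{-2}$. So the marginal value at time $2$ is

$$P_s(x)=\frac{1+s\sqrt{1+(1-s^{-2})(x-1)}}{2x}.$$

Let $\mathcal N$ be the set of finitely supported probability measures on $[3,5]$ with mean $4$. For $\nu\in\mathcal N$, put $P_\nu=\int P_s\,d\nu$. Then

$$P_\nu(1)=\tfrac52,\qquad-P_\nu'(1)=\tfrac32+\tfrac14\int s^{-1}d\nu\in\big[\tfrac32+\tfrac1{16},\ \tfrac32+\tfrac1{15}\big].\tag{5.1}$$

In this proof, $C$ and $c$ are absolute constants, and "coefficient" means Taylor coefficient at $x=1$.

*Step 1: two measures that first differ at order $n$.* Let $n\ge2$. Let $\tilde\sigma$ be the signed measure representing the $2n$-th finite difference in the variable $\zeta=1/s\in[\frac15,\frac13]$, with step $1/(15n)$. It has total variation $4^n$, it annihilates all polynomials of degree less than $2n$, and

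$$\Big|\int(1-\zeta^2)^nd\tilde\sigma\Big|=\frac{(2n)!}{(15n)^{2n}}\ge C^{-n}.$$

The measure $\sigma=\zeta\tilde\sigma$ annihilates $1$ and $s(1-s^{-2})^j$ for $0\le j<n$. Thus its positive and negative parts have the same mass and, after normalization, the same mean $\bar s$. Mix each normalized part equally with $\delta_{8-\bar s}$, to obtain $\nu_n^\pm\in\mathcal N$. Since $|\binom{1/2}{n}|\ge cn^{-3/2}$, the binomial series gives

$$P_{\nu_n^+}(x)-P_{\nu_n^-}(x)=\epsilon_n(x-1)^n+O(|x-1|^{n+1}),\qquad|\epsilon_n|\ge C^{-n}.\tag{5.2}$$

*Step 2: markets of depth $N$.* Divide $[1,2]$ into $N$ equal periods, with Brownian increments $z_1,\dots,z_N$. At the end of period $i$, if $s$ is still undetermined, toss a fair coin. On heads, set $s=4\pm(1-|z_i|)^+$, with a fair random sign. If $s$ is undetermined after $N$ tosses, draw it from $\nu\in\mathcal N$. The filtration $\mathcal G$ carries the coins, the signs and the final draw. Assumption (L) holds with constants independent of $N$ and $\nu$.

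Let $\nu(z)\in\mathcal N$ be the law of $4\pm(1-|z|)^+$. Define recursively

$$q_N=P_\nu,\qquad p_i(\cdot,z)=\tfrac12P_{\nu(z)}+\tfrac12q_i,\qquad q_{i-1}^{-1}=\mathbb E\big[p_i^{-1}(\cdot,z_i)\big],$$

where the inverses are taken in the wealth variable. Then $u'=q_0$.

To verify this, suppose that $s$ is undetermined at the start of period $i$, and that wealth is $x$. Replicate the bounded payoff $p_i^{-1}(q_{i-1}(x),z_i)$, whose price is $x$. At all other times before $2$, hold cash. The resulting marginal value is constant between announcements and has centered jumps at them. Continued through the Black–Scholes period, it is a deflator that ends at $U'(X_T)$ and whose product with $X$ is a martingale. So the strategy is optimal.

Averaging marginal utilities, or their inverses, preserves smoothness and keeps the relative risk aversion in $[\frac12,1]$. Hence the $C^j([1/j,j])$ norm of $q_0$ is at most a constant $\Gamma(N,j)$ that does not depend on $\nu$.

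*Step 3: amplification.* All the functions $p_i$ and $q_i$ equal $5/2$ at $x=1$. Put

$$a_i(z)=-\partial_xp_i(1,z),\qquad\bar a_{i-1}=-q_{i-1}'(1)=1/\mathbb E[1/a_i(z_i)].$$

These numbers lie in the interval in (5.1). The function $a_i$ is minimal on $\{|z|\ge1\}$, and it exceeds its minimum by at least $c$ on $\{|z|\le\frac12\}$. The latter event has probability at least $1/3$. Therefore

$$\bar a_{i-1}/a_i(z)\ge1+c\qquad\text{for }|z|\ge1.$$

Suppose that $q_i$ changes by $\epsilon(x-1)^n$ plus higher-order terms, where $n\ge2$. To leading order, $p_i^{-1}(y,z)$ then changes by $\frac\epsilon2a_i(z)^{-n-1}(\frac52-y)^n$. So $q_{i-1}$ changes by

$$\tfrac\epsilon2\,\mathbb E\big[(\bar a_{i-1}/a_i(z_i))^{n+1}\big](x-1)^n$$

plus higher-order terms. By (5.2), the $n$-th coefficients of $q_0$ for $\nu_n^+$ and $\nu_n^-$ therefore differ by at least

$$\kappa_N\,C^{-n}(1+c)^{Nn},\qquad\kappa_N=\big(\tfrac12\mathbb P[|z_1|\ge1]\big)^N>0.\tag{5.3}$$

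*Step 4: mixing the depths.* Choose $N_j$ with $(1+c)^{N_j}\ge2jC$, and set $n_0=2$. For $j=1,2,\dots$, put

$$\omega_j=\frac{2^{-j}}{1+\Gamma(N_j,n_{j-1})},$$

and choose $n_j>n_{j-1}$ so large that $\omega_j\kappa_{N_j}(2j)^{n_j}\ge2(j^{n_j}+1)$.

Let $q^{(j)}$ be the function $q_0$ for the market of depth $N_j$ with one of the measures $\nu_{n_j}^\pm$. By (5.3), we can choose the sign so that the $n_j$-th coefficient of $\sum_{i\le j}\omega_iq^{(i)}$ has modulus at least $j^{n_j}+1$. The terms with $i>j$ change this coefficient by at most $1$. Moreover, the series $\sum_j\omega_jq^{(j)}$ converges locally uniformly with all its derivatives.

At time $1$, let $\mathcal G$ select the $j$-th market with probability proportional to $\omega_j$. The resulting market satisfies (L). By the verification in Step 2, $u'$ is a positive multiple of $\sum_j\omega_jq^{(j)}$. Thus $u$ is infinitely differentiable, and its Taylor series at $1$ has radius of convergence zero. ∎
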